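\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{Flavor Constraints from the Topology of Theory Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In composite Higgs models built on theory space, a Yukawa coupling must
wind around a closed path of $\ell\geq2$ links, while a four-fermion
flavor interaction supplies only one link. We prove an upper bound of
order $\ell$ in the flavor interaction on the tree-level Yukawa
couplings, for any theory space and any set of vectorlike fermions. The
bound is asymptotically sharp for every $\ell$, and for $\ell=2$ we find
the exact optimum. If the light quarks have no partners below the
compositeness scale, the generic flavor bound on that scale varies as
$m_q^{1/2\ell}$ rather than $m_q^{1/2}$. The inputs that previously gave
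105 TeV then give 500 TeV. More recent data give 740 TeV from $D$ mixing
and up to $7\times10^4$ TeV from CP violation. We also obtain stronger
bounds for light partners and for walking dynamics.
\end{abstract}

\section{Introduction}

An elementary Higgs doublet leaves the smallness of the weak scale
unexplained. One remedy is to make the Higgs a pseudo-Goldstone
boson~\cite{KG} with decay constant $f$, bound by strong dynamics at a
scale $\Lambda=\kappa f$, where $\kappa\lesssim4\pi$~\cite{NDA}. In
theory space models~\cite{ACG1,ACG2,ACGW} the Higgs is shared among
several such sectors, and it can be naturally light for $\Lambda$ near
10 TeV.

Quark masses then require flavor interactions, which tend to produce
flavor-changing neutral currents (FCNC)~\cite{ETC,CDS}. From this
observation Chivukula, Evans and Simmons~\cite{CES,SCE} obtained
$\Lambda\gtrsim74\sqrt N$ TeV for an $N\times N$ torus. The limits on
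meson mixing have since tightened~\cite{SV}. On the other hand, Panico
and Pomarol~\cite{PP} have found that a Higgs operator of dimension two,
together with several flavor scales, allows $\Lambda$ to be a few TeV.
These estimates of $\Lambda$ all take the light-quark Yukawa couplings to
be of first order in the flavor interaction.

Gauge invariance forbids this in theory space. It is well known that the
low-energy Yukawa operators are Wilson loops~\cite{ACGW,GW}, and the high
dimension of Wilson lines made of composite links has been used to
protect axions~\cite{RS}. Counting dimensions does not by itself bound
$\Lambda$, however. Vectorlike fermions can assemble a Wilson loop one
link at a time, as in Froggatt--Nielsen chains~\cite{FN,AFHM}, and they
may be light, numerous or strongly mixed. Ref.~\cite{CES} considered such
fermions but applied its estimate to a single link. This paper bounds the
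Yukawa couplings of all such sectors, to all orders in the mixing, and
derives the resulting limits on $\Lambda$.

\section{Composite Higgs Phenomenology}
\label{sec:pheno}

\subsection{Flavor}

We adopt the flavor assumptions of refs.~\cite{CES,SCE}. The mass $m_q$
of a second-generation quark arises from gauge interactions with coupling
$g$ and boson mass $M\gtrsim\Lambda$, and mixing with the third
generation is neglected. The same interactions produce $\Delta F=2$
current-current operators among the light quarks. Their coefficients are
$\xi^2g^2/M^2$ for LL currents and $2\xi^2g^2/M^2$ for LR currents, where
$\xi\approx\sin\theta_C\cos\theta_C\approx0.22$.

With $v=246$ GeV, the bound of refs.~\cite{CES,SCE} is
\beq
\Lambda\gtrsim\frac Mg\left(\sqrt2\,\kappa N\,\frac{m_q}{v}\right)^{1/2}.
\label{eq:old}
\eeq
Their inputs were $M/g\gtrsim225$ TeV, from $D$ mixing, and $m_c=1.5$
GeV. For $N=2$ and $\kappa=4\pi$ these give 105 TeV.

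Table 1 of ref.~\cite{SV} limits the real part of the coefficient of
$(\bar c_L\gamma^\mu u_L)^2$ to $2.5\times10^{-13}\,{\rm GeV}^{-2}$, so
that
\beq
M/g\gtrsim440\ {\rm TeV}.
\label{eq:D}
\eeq

\subsection{CP Violation}

The same table limits the imaginary parts of the coefficients of
$(\bar s_L\gamma^\mu d_L)^2$ and $(\bar s_Rd_L)(\bar s_Ld_R)$ to
$2.0\times10^{-15}\,{\rm GeV}^{-2}$ and
$1.8\times10^{-17}\,{\rm GeV}^{-2}$. The second operator appears with
unit weight in the Fierz transform of an LR product of color-octet
currents. For phases of order one, $\varepsilon_K$ therefore requires
\beq
(M/g)_{LL}\gtrsim4.9\times10^3\ {\rm TeV},\qquad
(M/g)_{LR}\gtrsim7.3\times10^4\ {\rm TeV}.
\label{eq:K}
\eeq
With eqns.~(\ref{eq:D}) and (\ref{eq:K}) we use $m_c=0.5$ GeV and
$m_s=50$ MeV, which are representative of the running masses near 1 TeV.
Further running is neglected.

\section{Quark Masses from Theory Space}
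\label{sec:setup}

A theory space is a finite graph. A link $a$ from site $x$ to site $y$
carries a unitary matrix $U_a$ in a compact connected simple group
$\cal G$, transforming as $U_a\to g_xU_ag_y^{-1}$. ``Ordinary'' sites
gauge all of $\cal G$. One or more ``special'' sites gauge a subgroup
containing the electroweak group, whose diagonal copy is unbroken at
$U_a=1$. The Higgs background is
\beq
U_a=\exp(ihA_a),\qquad \langle h\rangle=v,
\eeq
where $h$ is canonically normalized and the $A_a$ are Hermitian
generators belonging to weak doublets.

Identify all the special sites with one another. We say that a cycle
\emph{winds} if the oriented sum of the $A_a$ along it is nonzero. Let
$\ell$ be the length of the shortest winding cycle, and define the scale
$F$ by
\beq
\max_a\|A_a\|=\frac1{\ell F}\,.
\eeq
Matrix norms are operator norms throughout.

On the $SU(3)$ torus~\cite{ACG2,ACGW}, the links in the two directions
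have $\|A_a\|=\cos\beta/(Nf)$ and $\sin\beta/(Nf)$, where $\tan\beta$ is
the ratio of the two doublet expectation values. Thus $\ell=N$ and
$F\geq f$. The minimal moose~\cite{MM} has $\ell=2$. In any theory space
with kinetic terms $(f^2/4)\,{\rm tr}|DU_a|^2$, the normalization of $h$
gives $f^2\sum_a{\rm tr}A_a^2=2$. The nonzero eigenvalues of a doublet
generator come in opposite pairs, so $\|A_a\|\leq1/f$ and $F\geq f/\ell$.

Each link is bound by its own strong dynamics, as in
refs.~\cite{ACG1,Lane}. A four-fermion operator containing one bilinear
of constituents then gives a mass term linear in one link field. We allow
the left- and right-handed color triplets to fill arbitrary
finite-dimensional representations of the site gauge groups. Their mass
term is $\bar\psi_L D(U)\psi_R+{\rm h.c.}$, with
\beq
D(U)=D_0+K(U),\qquad K(U)=\sum_aK_a(U_a).
\label{eq:mass}
\eeq
Here $D_0$ is any gauge-invariant mass matrix, and each $K_a$ is gauge
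covariant and linear in the entries of $U_a$ and $U_a^*$.

Our only assumption about the spectrum is that at $h=0$ the massless
left-handed states are weak doublets and the massless right-handed states
are weak singlets, as in the Standard Model. Let $m_*$ be the smallest
nonzero mass at $h=0$, and define
\beq
J=\max_U\|K(U)\|,\qquad r=J/m_*\,.
\eeq
From now on $D$, $K$ and $K'=dK/dh$ without arguments are evaluated at
$h=0$. If $P_R$ and $P_L$ project on $\ker D$ and $\ker D^\dagger$, the
Yukawa matrix is
\beq
Y=P_LK'P_R\,.
\eeq
To first order in $v$ the quark masses are the singular values of $vY$,
so $m_q/v\leq\|Y\|$.

\section{Constraints on Yukawa Couplings}
\label{sec:yukawa}

The inequalities of this section are exact consequences of the
definitions above. They do not use dimensional analysis.

\subsection{Delocalization}

Bernstein's inequality~\cite{Boas} states that an entire function of
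exponential type at most $\sigma$, bounded by $J$ on the real axis, has
derivative bounded there by $\sigma J$. A matrix element of $K(h)$
between unit vectors is bounded by $J$, and it is a finite combination of
exponentials $e^{i\omega h}$ with $|\omega|\leq1/(\ell F)$. Hence
\beq
\|Y\|\leq\|K'\|\leq k\equiv\frac{J}{\ell F}\,.
\label{eq:first}
\eeq
This is the $1/N$ suppression underlying eqn.~(\ref{eq:old}).

\subsection{Winding}
\label{sec:winding}

Now let $\ell\geq2$ and, to begin with, $r<1$. We multiply the link terms
by a complex parameter $z$. The mass gap makes the Yukawa matrix analytic
in a large disk, much as in the Combes--Thomas argument~\cite{CT}, and
gauge invariance gives it a zero of high order inside that disk.

\paragraph{Zero modes.}
Write $D_z=D_0+zK=D-wK$, with $w=1-z$, and take $|w|<1/r$. The
perturbation has norm less than $m_*$, so it cannot lower the rank. Thus
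$\dim\ker D_z\leq\dim\ker D$.

There are no massless left-handed singlets, so the right-handed singlets
outnumber the left-handed ones by $\dim\ker D$. Since $D_z$ commutes with
weak $SU(2)$, it annihilates at least that many singlets. Therefore
$\ker D_z$ has constant dimension and consists of singlets. In the same
way, $\ker D_z^\dagger$ has constant dimension and consists of doublets.

Let $G$ be the pseudoinverse of $D$, with $\|G\|=1/m_*$. If $D_z\psi=0$,
then
\beq
(1-P_R)\psi=wGK\psi,\qquad \|(1-P_R)\psi\|\leq|w|r\,\|\psi\|.
\label{eq:angle}
\eeq
It follows that $P_R$ maps $\ker D_z$ one-to-one, and hence onto,
$\ker D$. Its inverse, and the corresponding map for left null vectors,
are
\beq
\Psi_R(z)=(1-wGK)^{-1}P_R,\qquad \Psi_L(z)=P_L(1-wKG)^{-1}.
\eeq
They satisfy $D_z\Psi_R=0$ and $\Psi_LD_z=0$. By eqn.~(\ref{eq:angle})
and its left-handed counterpart, each has norm at most
$(1-|w|^2r^2)^{-1/2}$. The function $\Phi(z)=\Psi_L(z)K'\Psi_R(z)$ is
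therefore analytic for $|w|<1/r$, with
\beq
\Phi(1)=Y,\qquad \|\Phi(z)\|\leq\frac{k}{1-|w|^2r^2}\,.
\label{eq:Phi}
\eeq

\paragraph{Gauge invariance.}
The point $z=0$ lies in this disk. The kernels of $D_0$ and $D_0^\dagger$
are representations of the full gauge group, and we first show that they
are neutral at every ordinary site.

Let $\Omega\in{\cal G}$ be the element $-1$ of weak $SU(2)$. It is not
central in $\cal G$, because it reverses the sign of the $A_a$. The gauge
transformation equal to $\Omega$ at all sites acts as $+1$ on one kernel
and as $-1$ on the other. Its group commutator with a transformation
$g_x$ at an ordinary site thus acts trivially on both. This commutator is
$g_x\Omega g_x^{-1}\Omega^{-1}$ at $x$ and the identity elsewhere. The
elements at $x$ that act trivially form a closed normal subgroup of
$\cal G$, which contains this nonconstant continuous family. Since
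$\cal G$ is simple and connected, the subgroup is all of $\cal G$.

Let $G_0$, $P_L^0$ and $P_R^0$ be the pseudoinverse and kernel projectors
of $D_0$. All three are gauge invariant. For small $z$, the equation
$D_z\Psi_R=0$ gives $\Psi_R=(1+zG_0K)^{-1}P_R^0\Psi_R$, and similarly for
$\Psi_L$. Expanding and using the product rule, we find
\beq
\Phi(z)=\Psi_L(z)\Big[\sum_{n\geq1}(-z)^{n-1}T_n'(0)\Big]\Psi_R(z),
\qquad
T_n(h)=P_L^0K(h)\,[G_0K(h)]^{n-1}P_R^0\,.
\eeq
Each term $P_L^0K_{a_1}G_0\cdots G_0K_{a_n}P_R^0$ of $T_n$ is gauge
covariant. Because the kernels are neutral, it is unchanged when the
links are transformed at ordinary sites.

If $n<\ell$, the links $a_1,\dots,a_n$ contain no winding cycle. On these
links we can then write $A_a=\varphi_x-\varphi_y$, with $\varphi=0$ at
the special sites. The transformation $g_x=\exp(-ih\varphi_x)$ brings all
of them to $1+O(h^2)$. Consequently
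\beq
T_n'(0)=0\quad(n<\ell),\qquad\hbox{and}\qquad \Phi(z)=O(z^{\ell-1}).
\label{eq:zero}
\eeq

\paragraph{Analyticity.}
Choose $s$ with $r<s<1$ and put $\zeta=wr/s$. For $|\zeta|\leq1$, $\Phi$
is bounded by $k/(1-s^2)$, and it has a zero of order at least $\ell-1$
at $\zeta_0=r/s$. Divide any matrix element of $\Phi$ by
$[(\zeta-\zeta_0)/(1-\zeta_0\zeta)]^{\ell-1}$, which has unit modulus for
$|\zeta|=1$. The maximum principle, applied at $\zeta=0$, gives
\beq
\|Y\|\leq\frac{k}{1-s^2}\left(\frac rs\right)^{\ell-1}.
\eeq
When $s\leq r$ this inequality follows directly from
eqn.~(\ref{eq:first}). It therefore holds for every $r$ and every
$0<s<1$.

The choice $s^2=(\ell-1)/(\ell+1)$ yields $F\|Y\|\leq c\,Jr^{\ell-1}$,
where
\beq
c=\frac{\ell+1}{2\ell}\left(\frac{\ell+1}{\ell-1}\right)^{(\ell-1)/2},
\qquad
\ln 2c=1+\frac\ell2\int_0^{1/\ell}\ln(1-t^2)\,dt<1.
\eeq
We conclude that for every theory space, fermion content and value of
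$r$,
\beq
\boxed{\ F\|Y\|\leq\frac e2\,J\left(\frac{J}{m_*}\right)^{\ell-1}.\ }
\label{eq:main}
\eeq

The constant can be reduced at small $r$. The Taylor coefficients in
$\Phi=\sum_n\Phi_nw^n$ obey $\Phi_0=Y$ and $\|\Phi_n\|\leq(n+1)kr^n$. The
zero at $w=1$ implies $\sum_np(n)\Phi_n=0$ for every polynomial $p$ of
degree at most $\ell-2$. The polynomial $p(n)=\binom{n-1}{\ell-2}$ has
$|p(0)|=1$ and vanishes for $1\leq n\leq\ell-2$. For $r<1$ it gives
\beq
F\|Y\|\leq\frac J\ell\sum_{n\geq\ell-1}(n+1)\binom{n-1}{\ell-2}r^n
=\frac{1-r/\ell}{(1-r)^\ell}\,Jr^{\ell-1}.
\label{eq:asym}
\eeq

\subsection{Two Links}

Let $\ell=2$ and $r\leq1/\sqrt2$. At $w=1$, eqn.~(\ref{eq:angle}) is a
case of the Davis--Kahan estimate~\cite{DK}: every vector in $\ker D_0$
lies within an angle $\arcsin r$ of $\ker D$. The two spaces have equal
dimension, so the same holds with their roles exchanged. Unit zero modes
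of $D^\dagger$ and $D$ can thus be written as
\beq
\psi_L=\cos\alpha\;e_1+\sin\alpha\;e_2,\qquad
\psi_R=\cos\gamma\;e_1'+\sin\gamma\;e_2',\qquad
0\leq\alpha,\gamma\leq\arcsin r.
\eeq
The unit vectors $e_1,e_1'$ lie in the kernels at $z=0$, and $e_2,e_2'$
are orthogonal to those kernels.

The matrix $X_{ij}=e_i^\dagger K'e_j'$ has norm at most $k$, and
$X_{11}=0$ because $T_1'(0)=0$. We may therefore choose $W_{11}$ freely
in
\beq
\psi_L^\dagger K'\psi_R=\sum_{ij}X_{ij}W_{ij},\qquad
W=\begin{pmatrix}\sin\alpha\sin\gamma&\cos\alpha\sin\gamma\\
\sin\alpha\cos\gamma&\sin\alpha\sin\gamma\end{pmatrix}.
\eeq
The modulus of this sum is at most $k$ times the sum of the singular
values of $W$. Since
$\det W=-\sin\alpha\sin\gamma\cos(\alpha+\gamma)\leq0$, the singular
values add up to
$[(W_{11}-W_{22})^2+(W_{12}+W_{21})^2]^{1/2}=\sin(\alpha+\gamma)$. This
is at most $2r\sqrt{1-r^2}$. Using eqn.~(\ref{eq:first}) for larger $r$,
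we obtain
\beq
F\|Y\|\leq
\begin{cases}
Jr\sqrt{1-r^2}\,,& r\leq1/\sqrt2\,,\\
J/2\,,& r\geq1/\sqrt2\,.
\end{cases}
\label{eq:two}
\eeq
In particular, $F\|Y\|\leq J^2/m_*$ for all $r$.

\subsection{Saturation}

Take the torus with $\beta=0$, so that $F=f$. Place vectorlike triplets
$\chi_1,\dots,\chi_{\ell-1}$ along the winding row through the special
site, as was done for the top quark in refs.~\cite{ACG2,ACGW}:
\beq
-{\cal L}=\mu\sum_{j=1}^{\ell}\bar\chi_{j-1,L}U_j\chi_{j,R}
+m\sum_{j=1}^{\ell-1}\bar\chi_{j,L}\chi_{j,R}+{\rm h.c.}
\eeq
Here $\chi_{0,L}$ and $\chi_{\ell,R}$ are the quark doublet and singlet,
written as incomplete triplets. Different right-handed multiplets are
linked to different left-handed ones, so $J=\mu$.

With $\rho=\mu/m$, the zero modes have components
$\chi_{j,L}\propto(-\rho)^j$ and $\chi_{j,R}\propto(-\rho)^{\ell-j}$.
Hence
\beq
F\|Y\|=\frac{\mu\,\rho^{\ell-1}}{1+\rho^2+\dots+\rho^{2\ell-2}}\,.
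\eeq
At $\rho=1$ this saturates eqn.~(\ref{eq:first}). Since
$|m_*-m|\leq\mu$, it saturates eqn.~(\ref{eq:asym}) as $\rho\to0$. The
power in eqn.~(\ref{eq:main}) is therefore optimal, and the constant
$e/2\approx1.36$ cannot be replaced by anything below 1.

For $\ell=2$ we have $m_*^2=m^2+\mu^2$, and the first line of
eqn.~(\ref{eq:two}) is an equality for all $m\geq\mu$. Thus
eqn.~(\ref{eq:two}) is the exact maximum of the Yukawa coupling, given
$J$ and a lower limit on the heavy masses.

\section{Constraints on Theory Space}

\subsection{Flavor and CP}

We apply these inequalities to the light generations and the vectorlike
partners with which they mix. Dimensional analysis gives a condensate of
order $\Lambda f^2$ on each link, and so
\beq
J\simeq\frac{g^2}{M^2}\,\frac{\Lambda f^2}{\sqrt2}\,.
\label{eq:J}
\eeq
We have fixed the factor of order one so that eqn.~(\ref{eq:first}), with
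$F=f$, reproduces eqn.~(\ref{eq:old}) exactly. Another choice would
rescale $M/g$ in the old and new bounds alike.

Set $C_2=1$, and $C_\ell=e/2$ for $\ell\geq3$. Eqns.~(\ref{eq:main}) and
(\ref{eq:two}) give the additional constraint
\beq
\Lambda^3\gtrsim\sqrt2\,\kappa^2\left(\frac Mg\right)^2m_*
\left(\frac{m_qF}{C_\ell\,v\,m_*}\right)^{1/\ell}.
\label{eq:general}
\eeq
In the models studied in ref.~\cite{SCE}, the light quarks have no
partners in the effective theory below $\Lambda$. Setting
$m_*\geq\Lambda$, we find
\beq
\boxed{\ \Lambda\gtrsim2^{1/4}\,\kappa\,\frac Mg
\left(\frac{m_q}{C_\ell\,\kappa\,v}\,\frac Ff\right)^{1/2\ell}.\ }
\label{eq:heavy}
\eeq
A contact operator containing all $\ell$ condensates, generated directly
at $M$, has by dimensional analysis the size $J^\ell/M^{\ell-1}$. It
corresponds to $m_*\sim M$ and obeys the same bound.

For the $2\times2$ torus and the inputs of ref.~\cite{SCE},
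eqn.~(\ref{eq:heavy}) reads
\beq
\Lambda\gtrsim500\ {\rm TeV}\left(\frac\kappa{4\pi}\right)^{3/4}
\left(\frac{m_c}{1.5\,{\rm GeV}}\right)^{1/4},
\eeq
compared with 105 TeV from eqn.~(\ref{eq:old}). Using only $F\geq f/\ell$,
the same inputs give $\Lambda\gtrsim420$ TeV for every theory space with
$\ell\geq2$, a common $f$ and $m_*\geq\Lambda$.

Table~\ref{tab:bounds} shows the results for the other inputs and for
lighter partners. These go down to 1 TeV, roughly the reach of direct
searches~\cite{ATLAS}. Eqn.~(\ref{eq:old}) remains valid alongside the
new bounds, and it takes over at very large $N$.

\begin{table}[t]
\centering
\begin{tabular}{lr|r|rrr|r}
\hline
 & & First order & \multicolumn{3}{c|}{This paper, $N=2$} & $N=3$\\
Input & $M/g$ & $N=2$ & $m_*=1$ TeV & $m_*=f$ & $m_*\geq\Lambda$
 & $m_*\geq\Lambda$\\
\hline
\multicolumn{7}{l}{\it QCD-like dynamics}\\
$\Delta m_D$, ref.~\cite{SCE} & 225 & 105 & 140 & 270 & 500 & 900\\
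$\Delta m_D$ & 440 & 120 & 200 & 390 & 740 & 1500\\
$\varepsilon_K$, LL & 4900 & 420 & 860 & 2500 & 4600 & 11000\\
$\varepsilon_K$, LR & 73000 & 6200 & 7400 & 37000 & 69000 & 160000\\
\hline
\multicolumn{7}{l}{\it Walking dynamics}\\
$\Delta m_D$ & 440 & 2.5 & 21 & 28 & 99 & 380\\
$\varepsilon_K$, LL & 4900 & 2.8 & 50 & 99 & 350 & 2000\\
$\varepsilon_K$, LR & 73000 & 42 & 300 & 1500 & 5200 & 30000\\
\hline
\end{tabular}
\caption{Lower bounds on $M/g$ and $\Lambda$, in TeV, for the torus with
$\kappa=4\pi$ and $F=f$. The ``first order'' column is the earlier
estimate, eqn.~(\ref{eq:first}), evaluated with the same inputs as the
rest of its row.}
\label{tab:bounds}
\end{table}

Ref.~\cite{SCE} estimates the top-loop correction to the Higgs mass
squared as $3y_t^4\Lambda^2/(16\pi^2)^2$. For a 125 GeV Higgs and
$y_t\approx1$, this implies a tuning of about
$(11\,{\rm TeV}/\Lambda)^2$. With heavy partners and $N=2$, the 1\%
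tuning inferred there from $D$ mixing becomes 0.05\% with the same
inputs, and 0.02\% with eqn.~(\ref{eq:D}). The two CP-violating operators
require tunings of $6\times10^{-6}$ and $3\times10^{-8}$.

\subsection{Walking}

Walking dynamics was suggested in ref.~\cite{CES} as a way around the
flavor bound. If each link bilinear has dimension two between $\Lambda$
and $M$, eqn.~(\ref{eq:J}) is enhanced by $M/\Lambda$. For
$g\lesssim\kappa$ this gives
\beq
J\lesssim\frac{\Lambda f}{\sqrt2\,(M/g)}\,.
\eeq
The first-order bound becomes $\Lambda\gtrsim\sqrt2N(m_q/v)(M/g)$, which
is only a few TeV for the LL operators. For $\ell=2$ and $F\geq f$,
however, eqn.~(\ref{eq:two}) requires
\beq
\Lambda^3\gtrsim2\kappa\,\frac{m_q}{v}\,m_*\left(\frac Mg\right)^2.
\eeq
With $m_*\geq\Lambda$ this is
$\Lambda\gtrsim(M/g)(2\kappa m_q/v)^{1/2}$, which has the form of
eqn.~(\ref{eq:old}). The second link thus cancels the gain from walking,
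and $D$ mixing alone keeps $\Lambda$ near or above 100 TeV. Even with
partners at 1 TeV, the bounds in Table~\ref{tab:bounds} exceed the
first-order ones by factors of 7 to 18.

\subsection{Additional Scales and Loops}

One might try to generate the links among the partners at a lower flavor
scale, leaving only the couplings of the light quarks suppressed by
$M/g$. Separating the light doublets and singlets at the special site
from the other fields, the mass matrix is then
\beq
D(U)=\begin{pmatrix}0&K_L(U)\\K_R(U)&B(U)\end{pmatrix}.
\eeq
Here $K_L$ and $K_R$ are link terms of norm at most $J$. Let the link
terms in $B$ have norm at most $J_B$, and let $m_B>0$ be the least
singular value of the square matrix $B$ at $h=0$.

Weak $SU(2)$ gives $K_LB^{-1}K_R=0$ at $h=0$. The right and left null
vectors are therefore $(\eta,-B^{-1}K_R\eta)$ and
$(\eta^\dagger,-\eta^\dagger K_LB^{-1})$, with norms at least
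$\|\eta\|$. It follows that $\|Y\|\leq\|(K_LB^{-1}K_R)'\|$. Applying
Bernstein's inequality to $K_L$, $K_R$ and $B$ gives
\beq
F\|Y\|\leq\frac{J^2}{\ell\,m_B}\left(2+\frac{J_B}{m_B}\right).
\eeq
For $J_B\leq m_B$ and any $\ell\geq2$ this is at most
$\frac32J^2/m_B$. The QCD-like $N=2$ entries of Table~\ref{tab:bounds}
then hold to within 10\% on every torus, with $m_B$ in place of $m_*$.

Our inequalities are tree-level statements. For $\ell\geq3$, gauge loops
can carry the Higgs dependence around theory space in place of the
interior link terms, and they can dominate if $r$ is small enough. They
cannot replace the two insertions that break the separate chiral
symmetries of the quark doublet and singlet. By this power counting, we
expect the $N=2$ entries to be conservative estimates for larger tori
beyond tree level. The $N=3$ column applies when the tree contribution
dominates.

\section{Discussion}

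Theory space protects the Higgs mass by making the Higgs visible only to
operators that wind around it. The same property makes Yukawa couplings
hard to generate. Eqns.~(\ref{eq:main}) and (\ref{eq:two}) show that, at
fixed $J$ and $m_*$, no arrangement of vectorlike fermions can overcome
this suppression at tree level. A small quark mass therefore separates
the flavor scale from $\Lambda$ far less than a first-order estimate
suggests. For the smallest torus with heavy partners, the bound on
$\Lambda$ rises by a factor of about 5 to 11 at fixed experimental input,
and by about 40 to 120 if the dynamics walks.

The Yukawa inequalities are proved. Their conversion into TeV relies, as
the earlier bound did, on dimensional analysis and on the generic flavor
structure of Section~\ref{sec:pheno}. A GIM symmetry can evade the
numerical limits. So can partial compositeness, in which the light quarks
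mix at the special site with fermions governed by a lower flavor scale.
Models with a single condensate, such as the littlest Higgs~\cite{LH},
receive no winding suppression. For theory spaces with $\ell\geq2$,
generic flavor dynamics and heavy partners, walking alone does not
restore naturalness.

\end{document}
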